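\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\n}{\vec n}
\newcommand{\pl}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\id}{id}
\title{Strain Tensors on Surfaces with Degenerate Curvature:\\ the Exact Loss of Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{quote}\small
{\bf Abstract}\quad We study the strain tensor equation on a non-characteristic band whose Gauss curvature is nonpositive, or is nonpositive up to a closed curve and positive beyond it. We determine exactly when it is solvable with a loss of less than one derivative. If the curvature vanishes to maximal order $p$ along the lines of curvature, on an arbitrary set, the optimal loss is $0$ for $p=1$, positive but arbitrarily small for $p=2$, and $(p-2)/(p+2)$ for $p\ge3$. Analytic bands of nonpositive curvature lose at most one derivative. On a smooth band whose curvature is negative except on one boundary curve, a smooth strain may have no displacement at all. The matching property and a density theorem are also obtained.
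\end{quote}

\section{Introduction and Main Results}

Consider a $C^\infty$ surface $M\subset\R^3$ with unit normal $\n$, induced metric $\mathrm I$, connection $D$, second fundamental form $\Pi=\nabla\n$ and Gauss curvature $\kappa$. A displacement of a region $S\subset M$ is written $y=W+w\n$ with $W$ tangential. It has a prescribed symmetric $2$-tensor $U$ as its linear strain when
\begin{equation}\label{strain}
\sym\nabla y:=\sym DW+w\Pi=U\quad\text{in }S.
\end{equation}
The solutions with $U=0$ are the {\it infinitesimal isometries}.

Recovery sequences for thin shells are built from the solvability of \eqref{strain} and from the density and matching properties of infinitesimal isometries. The elliptic, developable and hyperbolic cases are treated in \cite{LMP}, \cite{HLP} and \cite{Yao}. Chen and Yao \cite{CY1} let a negative curvature vanish on a boundary curve, with $D\kappa\ne0$ there, and proved that $W$ can be found as regular as $U$. They extended this to a curvature changing sign across a closed curve in \cite{CY2}, and proved $L^2$ rigidity estimates for that case in \cite{CY3}. All three papers require $D\kappa\neq0$ on the zero set of $\kappa$.

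Here we remove this requirement and find what it costs. It turns out to be necessary for the estimate of \cite{CY1,CY2}. Without it, the optimal estimate is decided by the order of vanishing of $\kappa$ alone, whatever the shape of the zero set, as long as that order is finite.

Let $\T=\R/2\pi\mathbb Z$, let $\alpha:\T\times[0,1]\to M$ be a smooth embedding, and put
$$S=\alpha(\T\times(0,1)),\qquad\Gamma_s=\alpha(\T\times\{s\}).$$
As in \cite{CY1,CY2}, the curves $\Gamma_s$ are non-characteristic:
\begin{equation}\label{nonchar}
\Pi(\alpha_t,\alpha_t)>0\quad\text{on }\overline S.
\end{equation}

{\bf Curvature assumptions}\quad For some $b\in(0,1]$,
\begin{equation}\label{curv}
\kappa\le0\quad\text{for }0\le s\le b,\qquad\kappa>0\quad\text{for }b<s\le1.
\end{equation}
The case $b=1$ is that of an arbitrary nonpositive curvature. Conditions \eqref{nonchar} and \eqref{curv} are in force throughout. Set
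$$X=\alpha_s-\frac{\Pi(\alpha_t,\alpha_s)}{\Pi(\alpha_t,\alpha_t)}\,\alpha_t .$$
The {\it type} $p(S)$ is the least integer $p\ge1$ such that $\kappa,X\kappa,\dots,X^p\kappa$ have no common zero in $\overline S$. If there is none, $p(S)=\infty$. Near the zeros of $\kappa$ one may replace $X$ by the principal direction whose curvature vanishes (see the proof of Theorem \ref{t2}), so the type does not depend on $\alpha$. Since $\kappa$ has one sign on each $\Gamma_s$, we have $p(S)=1$ exactly when $D\kappa\neq0$ wherever $\kappa=0$.

Our results are as follows. Sobolev exponents are real numbers.

\begin{thm}\label{t1}
Let $m\ge1$, $0\le\sigma<1$ and $p=p(S)$. The following are equivalent.

{\rm(a)} For every $U\in W^{m+\sigma,2}(S)$, equation \eqref{strain} has a solution with $W\in W^{m,2}(S)$ and $w\in W^{m-1,2}(S)$.

{\rm(b)} Either $p=1$, or else $2\le p<\infty$, $\sigma>0$ and $\sigma\ge\dfrac{p-2}{p+2}$.

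When they hold, the solution can be chosen linear in $U$, with
\begin{equation}\label{main}
\|W\|_{W^{m,2}(S)}+\|w\|_{W^{m-1,2}(S)}\le C\|U\|_{W^{m+\sigma,2}(S)}.
\end{equation}
\end{thm}

For smooth surfaces, the solvability theorems of \cite{CY1,CY2} are contained in the case $p=1$, $\sigma=0$. Every type occurs: rotate a profile $r(s)>0$ with $r''=(1-s)^pr$.

The next two theorems concern infinite type. We say that a band with $b=1$ is {\it monotone} if there are $s_0\in[0,1]$ and $C$ with
\begin{equation}\label{mono}
\sign(s-s_0)\,X|\kappa|\ge-C|\kappa|\quad\text{on }\overline S.
\end{equation}
The bands of \cite{CY1} are monotone, with $s_0=1$. So are those with $\kappa\equiv0$, and those on which $-\kappa$ is a smooth positive multiple of $(1-s)^p$ or of $e^{-1/(1-s)}$.

\begin{thm}\label{t2}
Let $b=1$. Suppose that $M$ is real analytic, or that $S$ is monotone. Then {\rm(a)} and \eqref{main} hold with $\sigma=1$ for all $m\ge1$.
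\end{thm}

By Theorem \ref{t1}, this loss is optimal whenever $p(S)=\infty$. Some hypothesis on the vanishing of $\kappa$ is needed even for bare existence.

\begin{thm}\label{t3}
There are a smooth band of revolution $S$, with $\kappa<0$ on $\overline S\setminus\Gamma_1$ and $\kappa=0$ on $\Gamma_1$, and a tensor $U\in C^\infty(\overline S)$, such that \eqref{strain} has no solution $y\in L^2(S,\R^3)$.
\end{thm}

Write $\cV=\{y\in W^{2,2}(S,\R^3):\sym\nabla y=0\}$.

\begin{thm}\label{t4}
If $S$ is monotone, then $\cV\cap C^\infty(\overline S,\R^3)$ is dense in $\cV$.
\end{thm}

\begin{thm}\label{t5}
Let $S$ and $\sigma$ be as in Theorem \ref{t1}{\rm(b)} or in Theorem \ref{t2}. Let $n\ge2$ be an integer and let $y\in\cV\cap W^{r,2}(S,\R^3)$ with $r>3+(n-1)(2+\sigma)$. Then there is a family $\{z_\eps\}_{0<\eps<1}$, bounded in $C^2(\overline S,\R^3)$, such that $y_\eps=\id+\eps y+\eps^2z_\eps$ satisfies
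$$\|\nabla^Ty_\eps\nabla y_\eps-\mathrm I\|_{L^\infty(S)}=O(\eps^{n+1}).$$
\end{thm}

Unlike \cite{CY1,CY2}, we do not keep track of finite smoothness of $M$. We also do not know whether the density property holds on every band of finite type.

Where $\kappa\le0$, equation \eqref{strain} is a weakly hyperbolic system in two variables. For second order equations of this kind, solvability with some finite loss is known under monotonicity conditions (Oleinik \cite{Ol}), for analytic coefficients (Nishitani \cite{Ni}), and under various conditions of finite degeneracy \cite{CIO,HHL,Han,HL}. The monotone case of Theorem \ref{t2} is an estimate of Oleinik's type, and in the analytic case the new point is the size of the loss. We know of no earlier determination of the exact loss when the coefficient depends on both variables and has an arbitrary zero set. Theorem \ref{t3} carries the construction of Colombini and Spagnolo \cite{CS1,CS2} over to surfaces.

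Our proof uses an energy that depends on the frequency, as in \cite{CJS}, a scale function of Fefferman--Phong type \cite{Fe}, and the Liouville--Green substitution. The main step is Lemma \ref{causal}: the error of this substitution has a bounded integral along every curve that is no faster than the regularized characteristics. This produces an energy weight which is bounded above and below, and so costs no derivatives.

\section{A priori estimates near the zero set of the curvature}

Following the flow of $X$ changes the parameter $t$, but not the curves $\Gamma_s$ or the field $X$. So we may assume $X=\alpha_s$. Then
$$\Pi=L\,(dt^2-a\,ds^2),\qquad L>0,\qquad a=-\kappa\,(\det\mathrm I)/L^2 .$$
Glaeser's inequality states that $|F'|^2\le2F\sup|F''|$ for $F\ge0$ on $\T$. Since $a(\cdot,s)$ has one sign, it gives $|a_t|\le C\sqrt{|a|}$. In particular $\sqrt{|a|}$ is Lipschitz in $t$.

Put $u=\langle W,\alpha_t\rangle$, $v=\langle W,\alpha_s\rangle$ and $z=(u,v)$. The first component of \eqref{strain} reads
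\begin{equation}\label{w}
Lw=U_{11}-u_t+\Gamma_{11}^1u+\Gamma_{11}^2v .
\end{equation}
Eliminating $w$ from the other two, we get $\cL z=(2U_{12},\,U_{22}+aU_{11})$, where
\begin{equation}\label{L}
\cL z=\big(u_s+v_t-c_1u-c_2v,\ \ v_s+au_t-c_0u-c_3v\big)
\end{equation}
has smooth real coefficients and $c_0=\Gamma_{22}^1+a\Gamma_{11}^1$. The Codazzi equation gives $L\Gamma^1_{22}=(aL)_t-aL\Gamma_{12}^2$. Hence
\begin{equation}\label{levi}
|c_0|\le C\sqrt{|a|}.
\end{equation}
Our estimates will hold for any operator \eqref{L} satisfying \eqref{levi}. This class contains
$$\cL'\hat z=\big(\hat u_s+\hat v_t+c_3\hat u+c_2\hat v,\ \ \hat v_s+a\hat u_t+(a_t+c_0)\hat u+c_1\hat v\big).$$
If $\cL z=(f,g)$, $\cL'\hat z=(\hat f,\hat g)$ and $\hat z\in C_c^\infty(S)$, then
\begin{equation}\label{dual}
\iint(f\hat v+g\hat u)\,dt\,ds=-\iint(v\hat f+u\hat g)\,dt\,ds .
\end{equation}

We write $\|\cdot\|$ for the norm of $L^2(\T)$ at fixed $s$, and $\|\cdot\|_r$ for the norm of $\cH^r=L^2((0,1),W^{r,2}(\T))$. If $z\in\cH^m$ and $\cL z\in W^{m,2}(S)$, the system gives $\pl_s^jz\in\cH^{m-j}$ for $0\le j\le\lceil m\rceil$, by induction on $j$. Hence $z\in W^{m,2}(S)$. With \eqref{w}, solutions of \eqref{strain} therefore satisfy
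\begin{equation}\label{normal}
\|W\|_{W^{m,2}}+\|w\|_{W^{m-1,2}}\le C(\|z\|_m+\|U\|_{W^{m,2}}),\qquad m\ge1.
\end{equation}

The letters $k,l$ run over $1,2,4,\dots$. Fix an even function $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Let $J_k$ be the Fourier multiplier $\chi(\xi/k)$ in $t$, let $\Delta_1=J_1$, and let $\Delta_k=J_k-J_{k/2}$ for $k\ge2$. We write $u_k=\Delta_ku$, and likewise for $v,z,f,g$.

In this section we assume that, for some integer $p\ge1$,
\begin{equation}\label{F}
|\pl_s^{p+1}a|+|\pl_s^{p+2}a|\le C\sum_{j=0}^p|\pl_s^ja|\quad\text{on }\T\times[0,b].
\end{equation}
If $p(S)<\infty$, this holds with $p=p(S)$, because the sum is bounded below. In that case we take this $p$ and set
$$A_k=1\quad(p=1),\qquad A_k=1+\log k\quad(p=2),\qquad A_k=k^{\frac{p-2}{p+2}}\quad(p\ge3).$$
If $p(S)=\infty$, we set $A_k=k$. With $h=1/k$ and $N=2(p+2)!$, define on $\T\times[0,b]$
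\begin{equation}\label{rho}
\beta_0=a+h^2,\qquad\beta_j=\pl_s^ja\ \ (j\ge1),\qquad
\rho_k=\Big(\sum_{j=0}^p(h^j\beta_j)^{N/(j+2)}\Big)^{1/N},
\end{equation}
and put $E_k(s)=\|\rho_k^{1/2}u_k\|^2+\|\rho_k^{-1/2}v_k\|^2$. This section is devoted to the following estimate.

\begin{thm}\label{hyp}
Assume \eqref{F}. Let $z$ be smooth, $z=0$ on $\Gamma_0$ and $\cL z=(f,g)$. Then, for every $r\in\R$,
$$\sum_kk^{2r}\Big(A_kE_k(b)+\int_0^b\|z_k\|^2ds\Big)\le C_r\sum_kk^{2r}A_k^2\int_0^b(\|f_k\|^2+\|g_k\|^2)\,ds .$$
\end{thm}

The proof comes at the end of the section, after five lemmas. Constants never depend on $k$.

Call a family of positive functions $\varrho_k$ {\it admissible} if, for some $C$,
$$\sqrt{|a|}+k^{-1}\le C\varrho_k,\qquad\varrho_k+|\pl_t\varrho_k|\le C,\qquad C^{-1}\varrho_k\le\varrho_{2k}\le C\varrho_k .$$
Then $\varrho_k(t')\le C(1+k|t-t'|)\varrho_k(t)$. Let $\varphi_k(t)=ck(1+k^2t^2)^{-2}$ with $\int_\R\varphi_k=1$, and put $\cM F=\varphi_k*|F|$, the convolution of a periodic function over $\R$. If an operator $T$ has a kernel bounded by $C_nk(1+k|t-t'|)^{-n}$ for every $n$, then
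\begin{equation}\label{ker}
\varrho_k^\mu|TF|\le C\cM(\varrho_k^\mu F),\qquad|\mu|\le1.
\end{equation}
This applies to $\Delta_k$. On functions with spectrum in $\{k/2\le|\xi|\le2k\}$ it also applies to the identity, to $k^{-1}\pl_t$ and to $k\pl_t^{-1}$.

\begin{lem}\label{comm}
Let $\cL z=(f,g)$ with $z$ smooth. Then
\begin{equation}\label{block}
\pl_su_k+\pl_tv_k=f_k+F_k,\qquad\pl_sv_k+a\pl_tu_k=g_k+G_k,
\end{equation}
where, for admissible $\varrho_k$, $0\le\mu\le1$, any $n$ and $\eps_{kl}=\min(k/l,l/k)$,
$$\|\varrho_k^\mu F_k\|^2+\|\varrho_k^{\mu-1}G_k\|^2\le C_n\sum_l\eps_{kl}^n\big(\|\varrho_l^\mu u_l\|^2+\|\varrho_l^{\mu-1}v_l\|^2\big).$$
Also $\|\varrho_k^{-1}\Delta_k(a_tu)\|^2\le C_n\sum_l\eps_{kl}^n\|u_l\|^2$.
\end{lem}

\begin{proof}
Here $F_k=\Delta_k(c_1u+c_2v)$ and $G_k=\Delta_k(c_0u+c_3v)-[\Delta_k,a]u_t$. Insert $z=\sum z_l$. If $\eps_{kl}<1/8$, the spectra are separated and the coefficients are smooth. So the contribution of $z_l$ has norm at most $C_n\max(k,l)^{-n}\|z_l\|$ for every $n$, which absorbs all the weights. If $\eps_{kl}\ge1/8$, then $\varrho_l$ is comparable to $\varrho_k$. We then use \eqref{ker}, the bound $\varrho_k\le C$, and
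$$|c_0|+|a_t|\le C\varrho_k,\qquad|a(t)-a(t')|\le Ck^{-1}\varrho_k(t)(1+k|t-t'|)^2 .$$
The last inequality shows that $k\varrho_k^{-1}[\Delta_k,a]$ has a kernel as in \eqref{ker}.
\end{proof}

Now fix $k$ and write $\rho=\rho_k$, $A=A_k$. For $0<y\le1$ let
$$B(y)=B(y;t,s)=\sum_{j=0}^p|\beta_j|y^j .$$

\begin{lem}\label{glaeser}
We have $|\beta_j|y^j\le CB(y)$ for $0\le j\le p+2$, and $|\pl_t\beta_j|y^j\le C\sqrt{B(y)}$ for $0\le j\le p+1$.
\end{lem}

\begin{proof}
The first bound follows from \eqref{F} and $y^pB(1)\le B(y)$. It suffices to prove the second for $y\le y_0$, where $y_0\le b/2$ is a small constant. Fix $s$ and an interval $I\subset[0,b]$ of length $y$ with endpoint $s$. By \eqref{F} and Gronwall's inequality, the values of $B(1;t,\cdot)$ are comparable to each other. So, on $I$, $\beta_0$ differs from its Taylor polynomial of degree $p$ at $s$ by at most $Cy^{p+1}B(1)\le CyB(y)$. Since all norms on polynomials of degree at most $p$ are equivalent, the mean $\bar\beta(t)$ of $\beta_0(t,\cdot)$ over $I$ is comparable to $B(y;t,s)$ if $y_0$ is small. Thus both functions $C\bar\beta\pm\beta_jy^j$ are nonnegative on $\T$, and their second derivatives are bounded. Apply Glaeser's inequality to both and subtract.
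\end{proof}

Put $\nu=h/\rho$. Since $\rho^2\ge\beta_0\ge h^2$, we have $\nu\le1$. The numbers $x_j=\beta_j\nu^j/\rho^2$ satisfy
\begin{equation}\label{x}
\sum_{j=0}^px_j^{N/(j+2)}=1,
\end{equation}
and the exponents are even. Let $\ell$ be the largest $y\le1$ such that $|\beta_j|y^j\le\rho^2$ for all $j\le p$. Then
\begin{equation}\label{scales}
\nu\le\ell\le1,\qquad\rho^2\le B(\nu)\le B(\ell)\le(p+1)\rho^2 .
\end{equation}
If $p=p(S)$, then $B(y)\ge cy^p$, and \eqref{scales} gives
\begin{equation}\label{lower}
\rho\ge c\,\ell^{p/2},\qquad\rho\ge c\,h^{p/(p+2)}.
\end{equation}
Finally, define
$$e=\frac\nu{\ell^2},\qquad d=e+\frac1{A\rho}.$$

\begin{lem}\label{symbol}
The family $\rho_k$ is admissible, $d$ is Lipschitz, and
$$|\rho_s|\le\frac{C\rho}\ell,\qquad|\rho_{ss}|\le\frac{C\rho}{\ell^2},\qquad|\rho_{st}|\le\frac C\ell,\qquad0\le\rho^2-a\le Ch\rho e,\qquad|d_t|\le Ck .$$
\end{lem}

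\begin{proof}
Take $y=\ell$ in Lemma \ref{glaeser} and use $h/\ell\le\rho$. For $j\le p$, $i+i'\le2$ and $i'\le1$ we obtain
$$|\pl_s^i\pl_t^{i'}(h^j\beta_j)|\le C\rho^{j+2}\ell^{-i}\rho^{-i'}.$$
Differentiation of \eqref{rho} gives $|\pl_s^i\pl_t^{i'}\rho|\le C\rho\,\ell^{-i}\rho^{-i'}$. In particular $|\rho_t|\le C$. The other admissibility conditions are clear from \eqref{rho}.

Let $\theta=\nu/\ell\le1$. Since $|x_j|\le\theta^j$, \eqref{x} gives $0\le1-x_0\le p\theta^2$. Also $h^2\le\rho^2\theta^2$. Therefore
$$0\le\rho^2-a=\rho^2(1-x_0)+h^2\le(p+1)\rho^2\theta^2=(p+1)h\rho e .$$

The function $\ell^{-1}=\max_{1\le j\le p}\max(1,|\beta_j|/\rho^2)^{1/j}$ is Lipschitz. Where the index $j$ gives the maximum and $\ell<1$, we have $|\beta_j|=\rho^2\ell^{-j}$ and $|\pl_t\beta_j|\le C\rho\ell^{-j}$. Hence $|\pl_t\log\ell|\le C/\rho$ a.e., and $|e_t|\le Ce/\rho\le Ck$. Finally $A\rho^2\ge ch$, by \eqref{lower} if $p=p(S)$ and by $\rho\ge h$ if $A=k$. So $|\pl_t(A\rho)^{-1}|\le Ck$.
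\end{proof}

Call a Lipschitz curve $t=\gamma(s)$ {\it causal} if $|\gamma'(s)|\le\rho(\gamma(s),s)$ a.e.

\begin{lem}\label{causal}
There is a constant $C_0$ such that $\int_0^bd(\gamma(s),s)\,ds\le C_0$ for every $k$ and every causal curve $\gamma$.
\end{lem}

\begin{proof}
All quantities are evaluated on $\gamma$ and regarded as functions of $s$. A dot denotes the derivative along $\gamma$. Put $T_s(x)=\sum_{j\le p}\beta_j(s)x^j/j!$.

{\bf Step 1.} We claim that if $\nu(s')\le y\le1$ and $|s-s'|\le Ry$, then
\begin{equation}\label{taylor}
B(y;s)\le C_RB(y;s'),\qquad|\beta_0(s)-T_{s'}(s-s')|\le C_R\,yB(y;s').
\end{equation}
Let $\tilde B=B(y)+h^2/y^2$. At every point $\rho^2\le\tilde B$: use \eqref{scales} where $y\ge\nu$, and $\rho=h/\nu$ elsewhere. At $s'$ we have $h/y\le\rho$, so $\tilde B(s')\le2B(y;s')$. By Lemma \ref{glaeser} and $|\gamma'|\le\rho$,
$$|\dot\beta_j-\beta_{j+1}|y^j\le C\tilde B\quad(j<p),\qquad|\dot\beta_p|y^p\le C\tilde B .$$
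Thus $|d\tilde B/ds|\le C\tilde B/y$, and Gronwall's inequality gives the first bound. The derivative of $\tau\mapsto T_\tau(s-\tau)$ is
$$\sum_{j<p}(\dot\beta_j-\beta_{j+1})\frac{(s-\tau)^j}{j!}+\dot\beta_p\frac{(s-\tau)^p}{p!},$$
which is at most $C_R\tilde B(s')$ in absolute value between $s'$ and $s$. Integration gives the second bound.

{\bf Step 2.} Fix a small $\eps\in(0,1)$. Let $K_1=[0,b]$. As long as $K_i$ is not empty, choose $s_i$ minimizing $\ell$ on $K_i$, and put
$$K_{i+1}=\{s\in K_i:\ell(s)\le\eps|s-s_i|\}.$$
The process stops, since $\ell\ge ch$. The numbers $\ell(s_i)$ are nondecreasing in $i$, so $\ell(s_i)\le\eps|s_i-s_j|$ for all $i\ne j$. We show that the number $n_0$ of points chosen is bounded independently of $k$ and $\gamma$.

Fix $j$. Let $i\ne j$, and suppose that $y=|s_i-s_j|\le\eps$. As $\ell(s_i)<1$, there is $n\ge1$ with $|\beta_n|\ell^n=\rho^2\ge\beta_0$ at $s_i$. Since $\ell(s_i)\le\eps y$, it follows that $\beta_0(s_i)\le\eps B(y;s_i)$. Moreover $y\ge\ell(s_j)\ge\nu(s_j)$, so \eqref{taylor} with $R=1$ yields
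$$|T_{s_j}(s_i-s_j)|\le C\eps B(y;s_j),$$
with $C$ independent of $\eps$. For $\eps$ small enough, this cannot happen if one of the numbers $|\beta_n(s_j)|y^n/n!$, $0\le n\le p$, is at least $2p$ times each of the others. So two of them are nonzero and have a ratio in $[1,2p]$. This confines $y$ to one of at most $(p+1)^2$ intervals $[y_*,2py_*]$, which do not depend on $i$. Adding the range $\eps<y\le1$, we see that for each $j$ the distances $|s_i-s_j|$, $i\neq j$, meet at most $C$ intervals $(2^{-n-1},2^{-n}]$.

On the other hand, bisect the convex hull of the points, keep a half containing at least half of them, and repeat while at least two points are kept. This gives at least $\log_2n_0-1$ nested sets with diameters $\delta_n>0$, $\delta_{n+1}\le\delta_n/2$. If $s_j$ belongs to the last set, then for each $n$ some $s_i$ has $\delta_n/2\le|s_i-s_j|\le\delta_n$. The distances obtained for even $n$ lie in different dyadic intervals. Hence $n_0\le C$.

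{\bf Step 3.} Given $s$, let $i$ be the last index with $s\in K_i$. Then
\begin{equation}\label{near}
\ell(s)\ge\ell(s_i),\qquad\ell(s)>\eps|s-s_i|.
\end{equation}
Apply \eqref{taylor} with base point $s$, $y=\ell(s)$ and $R=1/\eps$. With \eqref{scales} we get
$$\rho(s_i)^2\le B(\ell(s);s_i)\le CB(\ell(s);s)\le C\rho(s)^2 .$$
Thus $\nu(s)\le C\nu(s_i)\le C\ell(s_i)$, and
$$e(s)\le C\sum_{i=1}^{n_0}\frac{\ell(s_i)}{(\ell(s_i)+|s-s_i|)^2}.$$
The right side has a bounded integral. If $p=p(S)$, then \eqref{lower} and \eqref{near} give
$$\int_0^b\frac{ds}\rho\le C\sum_{i=1}^{n_0}\int_0^b\big(h^{2/(p+2)}+|s-s_i|\big)^{-p/2}ds\le CA .$$
If $A=k$, the same bound follows from $\rho\ge h$.
\end{proof}

\begin{lem}\label{weight}
For each $K>0$ there is a Lipschitz function $\omega$, with $e^{-KC_0}\le\omega\le1$, such that
$$\omega_s+\rho|\omega_t|\le-Kd\omega+C_K\quad\text{a.e.},\qquad\cM(d\omega)\le C(d\omega+1),$$
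where $C$ does not depend on $K$.
\end{lem}

\begin{proof}
Let $\Lambda(t,s)$ be the supremum of $\int_0^sd(\gamma(s'),s')\,ds'$ over causal curves with $\gamma(s)=t$. By Lemma \ref{causal}, $0\le\Lambda\le C_0$. These curves are the solutions of $\gamma'=\eta(s')\rho(\gamma,s')$ with $\eta$ measurable and $|\eta|\le1$. For fixed $k$ the integral is Lipschitz in $(t,s)$, uniformly in $\eta$, so $\Lambda$ is Lipschitz. Prolonging a curve by $\gamma'=\pm\rho$ shows that $\Lambda_s\pm\rho\Lambda_t\ge d$ a.e. Hence $\omega_0=\exp(-K\Lambda)$ satisfies $(\pl_s\pm\rho\pl_t)\omega_0\le-Kd\omega_0$.

Set $\omega=\varphi_k*\omega_0$. Integration by parts gives
$$\rho\omega_t-\varphi_k*(\rho\pl_t\omega_0)=\int\big[\varphi_k'(t-t')(\rho(t)-\rho(t'))+\varphi_k(t-t')\rho_t(t')\big]\omega_0(t')\,dt',$$
which is bounded by $C$. Since $|d_t|\le Ck$, we also have $|\cM(dF)-d\cM F|\le C$ whenever $0\le F\le1$. Taking $F=\omega_0$ proves the first inequality. Taking $F=\omega$ and using $\varphi_k*\varphi_k\le C\varphi_k$ proves the second.
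\end{proof}

{\bf Proof of Theorem \ref{hyp}.}\quad{\bf Step 1.} Fix $k\ge2$. In Steps 1 and 2 we write $u,v$ for $u_k,v_k$, and $F,G$ for the two right sides in \eqref{block}. Put
$$\psi=\pl_t^{-1}u,\qquad q=\frac{\rho_s}{2\rho},\qquad P=\rho^{1/2}u,\qquad Q=\rho^{-1/2}(v-q\psi),\qquad Z^2=P^2+Q^2 .$$
By \eqref{ker} and Lemma \ref{symbol}, $|\rho^{-1/2}q\psi|\le C(\nu/\ell)\cM P$. So $\|Z\|^2$ is comparable to $E_k$. Using $\psi_s=\pl_t^{-1}F-v$, we compute
\begin{align*}
P_s+\rho Q_t&=-\tfrac12\rho_tQ+\rho^{1/2}(F-q_t\psi),\\
Q_s+\rho P_t&=\tfrac12\rho_tP+\rho^{-1/2}\big[G+(\rho^2-a)u_t+(q^2-q_s)\psi-q\,\pl_t^{-1}F\big].
\end{align*}
Lemma \ref{symbol} gives $|q|\le C/\ell$, $|q_s|\le C/\ell^2$ and $|q_t|\le C/(\rho\ell)$. Hence, by \eqref{ker},
\begin{gather*}
|\rho^{1/2}q_t\psi|\le C\cM P,\qquad|\rho^{-1/2}q\,\pl_t^{-1}F|\le C\cM(\rho^{1/2}F),\\
\rho^{-1/2}\big(|(\rho^2-a)u_t|+|(q^2-q_s)\psi|\big)\le Ce\,\cM P .
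\end{gather*}
Therefore
$$|P_s+\rho Q_t|+|Q_s+\rho P_t|\le C\big[Z+(1+d)\cM Z+\cM(\rho^{1/2}F)+\rho^{-1/2}|G|\big].$$

{\bf Step 2.} Take $\omega$ from Lemma \ref{weight}. With integrals over $\T$,
$$\frac d{ds}\int\omega Z^2=\int\big[\omega_sZ^2+2(\omega\rho)_tPQ\big]+2\int\omega\big[P(P_s+\rho Q_t)+Q(Q_s+\rho P_t)\big].$$
The first integral on the right is at most $-K\int\omega dZ^2+C_K\|Z\|^2$. In the second we use Step 1 together with
$$\int\omega dZ\,\cM Z\le\int\big(\omega d+\cM(\omega d)\big)Z^2\le C\int(\omega d+1)Z^2$$
and
$$\int\omega Z\rho^{-1/2}|g_k|\le\int\omega dZ^2+A\|g_k\|^2 .$$
The constants multiplying $\int\omega dZ^2$ here do not depend on $K$. Fixing $K$ large, we obtain
$$\frac d{ds}\int\omega Z^2+\int\omega dZ^2\le C\big(E_k+A\|f_k\|^2+A\|g_k\|^2+\|\rho^{1/2}F_k\|^2+\|\rho^{-1/2}G_k\|^2\big).$$
Now $dZ^2\ge u^2/A$, $\|v\|^2\le CE_k$, and $\omega$ is bounded below. Integrate in $s$, multiply by $A$, and use Lemma \ref{comm} with $\mu=1/2$:
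$$A_kE_k(s)+\int_0^s\|z_k\|^2\le C_n\int_0^s\Big(A_k^2(\|f_k\|^2+\|g_k\|^2)+A_k\sum_l\eps_{kl}^nE_l\Big).$$
For $k=1$ this follows directly from \eqref{block}, because $\pl_t$ is bounded on that block and $\rho_1$ is comparable to $1$.

{\bf Step 3.} Multiply by $k^{2r}$ and sum over $k$. Since $A_k\le\eps_{kl}^{-1}A_l$, for $n$ large the last terms add up to at most $C\int_0^s\sum_ll^{2r}A_lE_l$. Gronwall's inequality completes the proof.\hfill$\Box$

\section{The mixed and the monotone regions}

We now pass to estimates on the whole band.

\begin{thm}\label{global}
Suppose that $S$ and $\sigma$ satisfy Theorem \ref{t1}{\rm(b)}, or that $b=1$, $\sigma=1$ and \eqref{F} holds. Then, for every $r\in\R$,
$$\|z\|_r\le C_r\|\cL z\|_{r+\sigma}\qquad\text{for all }z\in C_c^\infty(S).$$
\end{thm}

\begin{thm}\label{monot}
Let $S$ be monotone, and put
$$\varrho_k=(a+k^{-2})^{1/2},\qquad N_r(g)^2=\sum_kk^{2r}\int_0^1\|\varrho_k^{-1}g_k\|^2ds .$$
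For $f,g\in C^\infty(\overline S)$ there is $z\in C^\infty(\overline S)$, linear in $(f,g)$, with $\cL z=(f,g)$ and
$$\|z\|_r\le C_r(\|f\|_r+N_r(g))\qquad\text{for all }r.$$
\end{thm}

Note that $N_r(g)\le C\|g\|_{r+1}$.

\medskip
{\bf Proof of Theorem \ref{global}.}\quad In all cases $A_k\le Ck^\sigma$. So Theorem \ref{hyp} settles the case $b=1$. Let $b<1$ and $p=p(S)$. We treat the region $b\le s\le1$, where $a\le0$. Double integrals are taken over this region.

{\bf Step 1.} Set
$$\nu_k=k^{-\frac2{p+2}},\qquad\delta_k=k^{-\frac p{p+2}},\qquad\varrho_k=(|a|+\delta_k^2)^{1/2},\qquad D_k=\iint(\varrho_k^2u_k^2+v_k^2).$$
The family $\varrho_k$ is admissible and $k\nu_k\delta_k=1$. We claim that
\begin{equation}\label{ell}
D_k\le C_n\Big(k^{-1}E_k(b)+\nu_k^2\iint(f_k^2+g_k^2)+\nu_k\sum_l\eps_{kl}^nD_l\Big).
\end{equation}
For bounded $k$ this is trivial, so let $k$ be large. Write $F,G$ for the right sides in \eqref{block}, and let $\psi=\pl_t^{-1}u_k$. Computing $\frac d{ds}\int\psi v_k\,dt$ and integrating from $b$ to $1$, we find
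$$\iint(v_k^2+|a|u_k^2)=\int_\T\psi v_k\,dt\Big|_{s=b}+\iint\big(v_k\,\pl_t^{-1}F+\psi G+a_t\psi u_k\big).$$
By \eqref{ker}, the boundary term is at most $Ck^{-1}E_k(b)$. Since $k^{-1}\le\nu_k\varrho_k$, the double integral on the right is at most
$$C\nu_kD_k^{1/2}\Big(\iint(\varrho_k^2F^2+G^2)\Big)^{1/2}+C\nu_kD_k .$$

Next, split $[b,1]$ into intervals $I$ with $\nu_k\le|I|\le2\nu_k$. For fixed $t$, one of $a,\pl_sa,\dots,\pl_s^pa$ is bounded away from zero at the left endpoint of $I$. By Taylor's formula, $|a|\ge c\nu_k^p=c\delta_k^2$ on a subset of $I$ of measure at least $|I|/2$. Poincar\'e's inequality and $\pl_su_k=F-\pl_tv_k$ then give
$$\delta_k^2\iint u_k^2\le C\iint\big(|a|u_k^2+k^{-2}|\pl_su_k|^2\big)\le C\iint\big(|a|u_k^2+v_k^2+\nu_k^2\varrho_k^2F^2\big).$$
Combining these bounds with Lemma \ref{comm} for $\mu=1$ proves \eqref{ell}.

{\bf Step 2.} Multiply \eqref{ell} by $k^{2r}\delta_k^{-2}$ and sum. We have
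$$k^{-1}\delta_k^{-2}=\nu_k\delta_k^{-1}=k^{\frac{p-2}{p+2}}\le A_k .$$
So the first two terms add up to at most $C\|\cL z\|_{r+\sigma}^2$, by Theorem \ref{hyp}. The third adds up to at most $C\sum_l\nu_l\,l^{2r}\delta_l^{-2}D_l$. Its high frequencies are absorbed on the left, because $\nu_l\to0$. Since $\iint|z_k|^2\le\delta_k^{-2}D_k$, we conclude, with Theorem \ref{hyp} for $s\le b$, that
\begin{equation}\label{fred}
\|z\|_r\le C(\|\cL z\|_{r+\sigma}+\|z\|_{r-1}).
\end{equation}

{\bf Step 3.} The last term is removed by compactness and uniqueness, a scheme also used in \cite{CY3}. Suppose that $z^n\in C_c^\infty(S)$, $\|z^n\|_r=1$ and $\|\cL z^n\|_{r+\sigma}\to0$. Then $\pl_sz^n$ is bounded in $\cH^{r-1}$. By the Aubin--Lions lemma, a subsequence converges in $\cH^{r-1}$. The limit $z$ is nonzero by \eqref{fred}, and it vanishes for $s<b$ by Theorem \ref{hyp}.

Extend the coefficients smoothly to $s<1+\eps$, keeping $a<0$ for $s>b$, and extend $z$ by zero. On the connected region $b<s<1+\eps$ the system $\cL z=0$ holds and is elliptic, so $z$ is smooth there. By Carleman's theorem \cite{Ca}, a solution of a smooth first order elliptic system of two real equations in two variables that vanishes on an open set vanishes on the whole connected region. Hence $z=0$, a contradiction.\hfill$\Box$

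\medskip
{\bf Proof of Theorem \ref{monot}.}\quad Let $z$ be smooth, $\cL z=(f,g)$ and $z=0$ on $\Gamma_{s_0}$. For $s>s_0$, condition \eqref{mono} gives $a_s\ge-Ca$, so $\pl_s\varrho_k^{-2}\le C\varrho_k^{-2}$. Put $H_k=\|u_k\|^2+\|\varrho_k^{-1}v_k\|^2$. When $H_k/2$ is differentiated using \eqref{block}, the principal terms are
$$-\int\big(u_k\pl_tv_k+a\varrho_k^{-2}v_k\pl_tu_k\big)=\int k^{-2}\varrho_k^{-2}v_k\pl_tu_k\le CH_k .$$
Lemma \ref{comm} with $\mu=0$ therefore gives
$$H_k'\le C_n\Big(\|f_k\|^2+\|\varrho_k^{-1}g_k\|^2+\sum_l\eps_{kl}^nH_l\Big).$$
Summation with the weights $k^{2r}$ and Gronwall's inequality yield the estimate for $s\ge s_0$. For $s\le s_0$, replace $(s,v)$ by $(-s,-v)$.

The estimate holds uniformly when $a$ is replaced by $a+\eps^2$, $0<\eps\le1$. The system is then strictly hyperbolic, so it has a smooth solution vanishing on $\Gamma_{s_0}$. These solutions are bounded in every $\cH^r$, and hence, by the system, in every $W^{m,2}(S)$. A subsequence converges as $\eps\to0$ to the required solution. The estimate makes it unique, and so linear in $(f,g)$.\hfill$\Box$

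\section{Proofs of Theorems \ref{t1}--\ref{t5}}

{\bf Proof of Theorem \ref{t1}.}\quad{\bf Step 1: (b) implies (a) and \eqref{main}.} Apply Theorem \ref{global} to $\cL'$ with $r=-m-\sigma$:
$$\|\hat z\|_{-m-\sigma}\le C\|\cL'\hat z\|_{-m},\qquad\hat z\in C_c^\infty(S).$$
For $(f,g)\in\cH^{m+\sigma}$, the left side of \eqref{dual} is thus a bounded linear functional of $\cL'\hat z\in\cH^{-m}$. Extend it by zero on the orthogonal complement of the range of $\cL'$. It is then represented by some $z\in\cH^m$, linear in $(f,g)$, with $\cL z=(f,g)$ and $\|z\|_m\le C\|(f,g)\|_{m+\sigma}$. Take $(f,g)=(2U_{12},U_{22}+aU_{11})$, define $w$ by \eqref{w}, and use \eqref{normal}.

{\bf Step 2: a consequence of (a).} Assume (a). By the open mapping theorem, for each $g\in W^{m+\sigma,2}(S)$ there is $z$ with $\cL z=(0,g)$ and $\|z\|_m\le C\|g\|_{W^{m+\sigma,2}}$. We allow complex values and choose $g=\overline{\hat u}$ in \eqref{dual}. This gives
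\begin{equation}\label{nec}
\|\hat u\|_0^2\le C\|\hat u\|_{W^{m+\sigma,2}}\|\cL'\hat z\|_{-m},\qquad\hat z\in C_c^\infty(S).
\end{equation}

Let $n$ be an integer with $2\le n\le p(S)$. There is a point $(t_*,s_*)$, with $s_*\le b$, at which $\pl_s^ja=0$ for $j<n$. For large $k$ put
$$\nu=k^{-\frac2{n+2}},\qquad\tau=\nu^{\frac{n+1}2},\qquad x=\pm(s-s_*)/\nu,$$
where the sign is chosen so that $x>0$ points into $0<s<b$. Note that $k\tau=\nu^{-1/2}$ and $k\nu^n=(k\nu^2)^{-1}=k^{-\frac{n-2}{n+2}}$. Given $\phi\in C_c^\infty(0,\infty)$, set
$$\Phi=\phi(x)\chi\Big(\frac{t-t_*}\tau\Big),\qquad\Psi=-\sum_{j=0}^{J-1}(ik)^{-j-1}(-\pl_t-c_2)^j(\pl_s+c_3)\Phi,\qquad\hat z=e^{ikt}(\Phi,\Psi).$$
The sum telescopes in the first component of $\cL'\hat z$, leaving $\hat f=O(\nu^{-1}(k\tau)^{-J})$. For $J$ large this is smaller than any prescribed power of $1/k$.

Since $\sqrt a$ is Lipschitz in $t$ and $\tau=o(\nu^{n/2})$, on the support of $\Phi$ we have $a=\nu^n(cx^n+o(1))$ for a constant $c\ge0$. Hence, uniformly there,
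\begin{align*}
e^{-ikt}\hat g&=\Psi_s+ika\Phi+a\Phi_t+(a_t+c_0)\Phi+c_1\Psi\\
&=\frac i{k\nu^2}\Big[(\phi''+cx^n\phi)\,\chi\Big(\frac{t-t_*}\tau\Big)+o(1)\Big].
\end{align*}
Indeed, the last three terms of the first line are $O(\nu^n/\tau+1/(k\nu))=o(1/(k\nu^2))$.

The $j$th $t$-derivative of $e^{-ikt}\hat g$ is $O(k\tau^{-j})$. So the part of $\hat g$ with frequencies $|\xi|\le k/2$ is smaller than any power of $1/k$, and up to such an error $\|\hat g\|_{-m}\le Ck^{-m}\|\hat g\|_0$. Since $\nu^{-1}$ and $\tau^{-1}$ are $o(k)$, we also have $\|\hat u\|_{W^{m+\sigma,2}}\le Ck^{m+\sigma}\|\hat u\|_0$ for large $k$. Now \eqref{nec} becomes
\begin{equation}\label{model}
\|\phi\|_{L^2}\le Ck^{\sigma-\frac{n-2}{n+2}}\big(\|\phi''+cx^n\phi\|_{L^2}+o(1)\big)\qquad(k\to\infty),
\end{equation}
with $C$ independent of $\phi$.

{\bf Step 3: (a) implies (b).} By \eqref{model}, $\sigma\ge(n-2)/(n+2)$ for every integer $n$ with $2\le n\le p(S)$. As $\sigma<1$, the type is finite. It remains to exclude $\sigma=0$ when $p(S)=2$. In that case \eqref{model} would give
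$$\|\phi\|_{L^2}\le C\|\phi''+cx^2\phi\|_{L^2}\qquad\text{for all }\phi\in C_c^\infty(0,\infty).$$
The function $\phi_0=x^{-1/2}\exp(i\sqrt c\,x^2/2)$ satisfies $\phi_0''+cx^2\phi_0=\frac34x^{-2}\phi_0$. Take $\phi=\phi_0\,\eta(T^{-1}\log x)$ with $0\ne\eta\in C_c^\infty(1,2)$. The left side is a positive constant times $T^{1/2}$, while the right side is $O(T^{-1/2})$. Letting $T\to\infty$ gives a contradiction.\hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{t2}.}\quad In the monotone case, the solution operator of Theorem \ref{monot} extends to a bounded map $\cH^{m+1}\to\cH^m$, and \eqref{normal} applies.

Near a point where $\kappa\le0$, the principal curvatures are distinct, since $\lambda_1>0\ge\lambda_2$ at that point. Let $X_2$ be a unit principal field for $\lambda_2=\kappa/\lambda_1$. It is transversal to $\alpha_t$, by \eqref{nonchar}. From $\Pi(X_2,\alpha_t)=\lambda_2\langle X_2,\alpha_t\rangle$ we get $X_2=\mu_1\pl_s+a\mu_2\pl_t$, with $\mu_1,\mu_2$ smooth and $\mu_1\ne0$. By induction on $j$, the families
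$$\kappa,X_2\kappa,\dots,X_2^j\kappa\qquad\text{and}\qquad a,\pl_sa,\dots,\pl_s^ja$$
generate the same ideal of smooth functions.

If $M$ is analytic, so are $\kappa$ and $X_2$. The ring of analytic germs is Noetherian. Hence, near each point, some $X_2^{j+1}\kappa$ lies in the ideal generated by $\kappa,\dots,X_2^j\kappa$. By differentiation, so do all the higher derivatives. By compactness, \eqref{F} holds for some $p$. Theorem \ref{global} then applies with $\sigma=1$, and we conclude as in Step 1 above.\hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{t3}.}\quad Let $\beta(x)=\frac1{10}\tanh x$, and define
\begin{gather*}
\phi(x)=\cos x\,\exp\Big(-\int_0^x\beta(x')\cos^2x'\,dx'\Big),\\
V=1+\beta'\cos^2x-4\beta\sin x\cos x-\beta^2\cos^4x .
\end{gather*}
Differentiation shows that $\phi''+V\phi=0$. Moreover $\frac12\le V\le\frac32$, all derivatives of $V$ are bounded, and $|\phi|+|\phi'|\le Ce^{-|x|/20}$.

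Choose $\vartheta\ge0$ in $C_c^\infty(0.6,1.6)$, positive on $[0.7,1.5]$ and equal to $1$ on $[7/8,9/8]$. With $s_n=1-2^{-n}$ and $k_n=2^{n^2+1}$, put
$$q(s)=\sum_{n\ge0}\vartheta(2^n(1-s))\,\frac{16^n}{k_n^2-1}\,V(4^n(s-s_n)).$$
The series converges with all derivatives. So $q$ is smooth, $q>0$ on $[0,1)$ and $q(1)=0$. Where $|s-s_n|\le2^{-n-3}$, only the $n$th term is present, and its cutoff equals $1$. Therefore the functions
$$\psi_n(s)=\chi(2^{n+4}(s-s_n))\,\phi(4^n(s-s_n)),\qquad n\ge1,$$
belong to $C_c^\infty(0,1)$ and satisfy
\begin{equation}\label{quasi}
\|\psi_n\|_{L^2}^2\ge c\,4^{-n},\qquad\|\psi_n''+(k_n^2-1)q\psi_n\|_{L^2}\le C\,16^n\exp(-c2^n).
\end{equation}

Solve $r''=qr$ with $r(0)=1$, $r'(0)=0$, so that $r\ge1$. Let $\alpha=(r\cos t,r\sin t,s)$. Then \eqref{nonchar} holds for the outward normal, and $\kappa=-q/(1+r'^2)^2$. Define $U\in C^\infty(\overline S)$ by
$$U_{11}=U_{12}=0,\qquad U_{22}=r\sum_{n\ge1}k_n^{-n}\psi_n(s)\cos k_nt .$$
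Suppose that $y\in L^2$ solves \eqref{strain}, and let $\xi,\eta,\zeta$ be its radial, angular and vertical components. The equation reads
$$\eta_t+\xi=0,\qquad r\eta_s+r'(\xi_t-\eta)+\zeta_t=0,\qquad r'\xi_s+\zeta_s=U_{22}.$$
Eliminating $\xi$ and $\zeta$ gives $\eta_{ss}-q(\eta_{tt}+\eta)=-r^{-1}\pl_tU_{22}$. So the coefficient $\eta_n(s)$ of $\sin k_nt$ in $\eta$ satisfies
$$\eta_n''+(k_n^2-1)q\eta_n=k_n^{1-n}\psi_n .$$
Testing with $\psi_n$ and using \eqref{quasi}, we get $k_n^{1-n}4^{-n}\le C\,16^n\exp(-c2^n)\|y\|_{L^2}$. This is false for large $n$.\hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{t4}.}\quad Let $y\in\cV$, so that $\cL z=0$. By \eqref{w}, $u_t\in W^{2,2}(S)$. Differentiating the first equation of the system in $t$ gives $v_{tt}\in\cH^1$. Thus $z\in\cH^3$, and the system gives $\pl_s^jz\in\cH^{3-j}$ for all $j$. Hence $J_kz$ is smooth on $\overline S$, and $J_kz\to z$ in $\cH^3$. Write
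$$\cL J_kz=[\cL,J_k]z=(f^k,g^k).$$

The $J_k$ form a bounded family of pseudodifferential operators of order $0$ in $t$. So, for smooth $c$, the commutators $[c,J_k]$ are uniformly bounded from $\cH^3$ to $\cH^4$. Also
$$[a,J_k]\pl_t=a_tT_k+R_k,$$
where $T_k$ is the multiplier $-(\xi/k)\chi'(\xi/k)$ and $R_k$ is uniformly bounded from $\cH^3$ to $\cH^4$. We have $N_3(g)\le C\|g\|_4$, and $N_3(a_tu)\le C\|u\|_3$ by Lemma \ref{comm}. It follows that the maps $[\cL,J_k]$ are uniformly bounded from all of $\cH^3$ to the norm $\|f\|_3+N_3(g)$. They tend to zero on smooth functions, which are dense in $\cH^3$. Therefore $\|f^k\|_3+N_3(g^k)\to0$.

Theorem \ref{monot} provides smooth $\tilde z^k$ with $\cL\tilde z^k=(f^k,g^k)$ and $\|\tilde z^k\|_3\to0$. The functions $J_kz-\tilde z^k$ are smooth solutions of the homogeneous system and converge to $z$ in $\cH^3$. Through \eqref{w} they define smooth infinitesimal isometries. These converge to $y$ in $W^{2,2}$, by \eqref{normal} with $m=3$.\hfill$\Box$

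\medskip
{\bf Proof of Theorem \ref{t5}.}\quad We use the iteration of \cite{HLP}. Let $r_i=r-(i-1)(2+\sigma)$, so that $r_i>3$ for $i\le n$, and put $y_1=y$. Suppose that $2\le i\le n$ and that $y_j\in W^{r_j,2}$ has been found for $j<i$. The space $W^{r_{i-1}-1,2}(S)$ is an algebra, and $r_{i-1}-1=r_i+1+\sigma$. So \eqref{main} with $m=r_i+1$ gives $y_i\in W^{r_i,2}$ with
$$\sym\nabla y_i=-\frac12\sum_{j=1}^{i-1}\nabla^Ty_j\nabla y_{i-j}.$$
Each $y_i$ belongs to $C^2(\overline S)$, by the Sobolev embedding. For $y_\eps=\id+\sum_{i=1}^n\eps^iy_i$, the terms of orders $\eps,\dots,\eps^n$ in $\nabla^Ty_\eps\nabla y_\eps$ vanish. Take $z_\eps=\sum_{i=2}^n\eps^{i-2}y_i$.\hfill$\Box$

\end{document}
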